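# Maximal Supersymmetrization of the Radiation Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many supersymmetries the radiation damping model admits, allowing any number of fermions and nonlinear transformation laws. For a free charge in $d$ dimensions, the maximal number that leave a state of rest invariant is the Radon–Hurwitz number $\rho(d)$. It is attained by an off-shell Lagrangian whose Noether charges form an extended exotic Galilei superalgebra. At a nondegenerate minimum of an arbitrary smooth potential the maximum is $\rho(g)$, where $g$ is the greatest common divisor of the multiplicities of the normal frequencies. This holds for every damping constant if $d\le3$, and for all but countably many in any dimension. A resonant example shows that exceptions occur. We also find the least number of additional bosons needed for $N$ supersymmetries, and the maximal supersymmetry of the external sector alone.

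## I. Introduction

An accelerated charge loses energy to the radiation field. In the nonrelativistic limit this loss is described by the Abraham–Lorentz equation [1],

$$
m\ddot x-\gamma\dddot x=F(x,\dot x),\qquad x\in\mathbb R^d,\quad m,\gamma>0. \tag{1}
$$

Besides the physical motions it has runaway solutions, which for $F=0$ grow as $e^{t/\tau}$, with $\tau=\gamma/m$. A Lagrangian is obtained by pairing $x$ with an image coordinate $y$, in the manner of Bateman [2]:

$$
L=m\,\dot x\cdot\dot y+\frac\gamma2\,(\dot x\cdot\ddot y-\ddot x\cdot\dot y)+y\cdot F(x,\dot x). \tag{2}
$$

For $d=1$ and $F=0$, written in the variables $(x\pm y)/\sqrt2$, this is the model of Mendes, Neves, Oliveira and Takakura [3], a pseudo-Euclidean relative of the planar particle of [4]. Values $d>3$ describe, for example, identical charges whose mutual radiation forces are neglected.

The same authors gave an $N=1$ extension of the free $d=1$ model and separated it into an external sector and an internal sector, the latter containing the runaway mode [5]. Abreu and collaborators [6], adapting [7], then obtained $N=2$ models. These concern the external sector only, again for $d=1$, and their electric and magnetic potentials are both fixed by one superpotential. These works leave open how much supersymmetry the whole system (2) can have with a prescribed force.

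We answer this question here. An *$N$-extension* adds fermions to (2), but no bosonic degrees of freedom, and has $N$ real supersymmetries closing on time translation. It is *unbroken* at a rest state if the supersymmetries leave that state invariant. Precise definitions are given in Section II. Write

$$
\rho\big(2^{4s+r}\cdot\text{odd}\big)=8s+2^r\qquad(0\le r\le3). \tag{3}
$$

Let $\alpha_N=1,2,4,4,8,8,8,8$ for $N=1,\dots,8$, with $\alpha_{N+8}=16\alpha_N$, and let $\beta_N=2^{\lfloor(N-1)/2\rfloor}$. Finally, $\langle n\rangle_c$ denotes the least integer $e\ge0$ such that $c$ divides $n+e$.

**Theorem.** *Let $N_{\max}$ be the largest $N$ for which (2) has an $N$-extension unbroken at a given rest state.*

*(a) If $F=0$, then $N_{\max}=\rho(d)$.*

*(b) Let $F=-\nabla U(x)+B(x)\dot x$, with $U$ and the antisymmetric matrix $B$ smooth, and let the charge rest at a nondegenerate critical point of $U$. Then $1\le N_{\max}\le\rho(d)$. In particular, $N_{\max}=1$ for odd $d$.*

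*(c) Suppose also that $B=0$ and that the Hessian of $U$ is positive, with distinct eigenvalues $k_j$ of multiplicities $n_j$. Put $g=\gcd(n_j)$. Then $N_{\max}\le\rho(g)$, and equality holds*

- *for every $\gamma$ outside a countable set that depends only on $m$ and the $k_j$;*
- *for every $\gamma$, if $d\le3$ or $g$ is odd;*
- *whenever $\max k_j\le4m^3/\gamma^2$, if $g\equiv2\pmod 4$. This threshold cannot be raised.*

*(d) If additional bosons are admitted, every $N$ is possible in cases (a) and (c). The least number of additional canonical pairs is $\langle d\rangle_{\alpha_N}$ in case (a). In case (c), for $\gamma$ outside the countable set, it is*

$$
\sum_j\big(\langle n_j\rangle_{\alpha_N}+2\langle n_j\rangle_{\beta_N}\big). \tag{4}
$$

The extensions that attain these values are Hamiltonian and are defined on the whole phase space. The upper bounds require no ansatz for the action or the supercharges. They resemble the known Clifford algebra restrictions on linear multiplets and on supersymmetric mechanics [8], but here they come from the spectrum of the damped motion.

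Section II presents the free model and its canonical structure, and Section III its Noether charges. Section IV separates the external and internal sectors and derives the obstruction. Section V treats interactions, and Section VI contains our concluding remarks.

## II. The supersymmetric model and its canonical structure

We use real Grassmann conventions. Rescaling the odd quantities by a constant phase restores the usual factors of $i$. Brackets are graded, and repeated indices are summed.

We need two facts about Clifford modules [9]. The space $\mathbb R^n$ carries $N-1$ anticommuting operators $J_r$ with $J_r^2=-1$ if and only if $\alpha_N\mid n$, which is equivalent to $N\le\rho(n)$. The space $\mathbb C^n$ carries complex-linear operators of this kind if and only if $\beta_N\mid n$. In a suitable real basis the $J_r$ are antisymmetric, and then $\Gamma_r=J_r$, $\Gamma_N=1$ obey

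$$
\Gamma_I\Gamma_J^T+\Gamma_J\Gamma_I^T=\Gamma_I^T\Gamma_J+\Gamma_J^T\Gamma_I=2\delta_{IJ}. \tag{5}
$$

Let $F=0$ and $N\le\rho(d)$. Introduce odd $d$-vectors $\psi,\chi$ and set

$$
\bar L=\dot y\cdot\mathcal D\dot x-\chi\cdot\mathcal D\dot\psi,\qquad \mathcal D=m-\gamma\frac{d}{dt}. \tag{6}
$$

Up to a total derivative, the first term is (2), and for $d=1$ the whole expression is the Lagrangian of [5]. We arrange the variables in two multiplets of the type studied in [8], defined by the odd derivations

$$
Q_Ix=\Gamma_I\psi,\quad Q_I\psi=\Gamma_I^T\dot x,\qquad Q_Iy=\Gamma_I\chi,\quad Q_I\chi=\Gamma_I^T\dot y. \tag{7}
$$

By (5), $[Q_I,Q_J]=2\delta_{IJ}\,d/dt$ off shell. In the variation of (6) the terms containing $\dot y$ cancel, leaving

$$
Q_I\bar L=\frac d{dt}\big(\Gamma_I\chi\cdot\mathcal D\dot x\big). \tag{8}
$$

We next pass to the canonical formalism, in a way that also covers interactions. Equation (1) is the flow of

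$$
V(z)=\Big(v,\ a,\ \frac{ma-F(x,v)}{\gamma}\Big),\qquad z=(x,v,a)\in\mathbb R^{3d}. \tag{9}
$$

Up to a total derivative, (2) equals $y\cdot(\gamma\dddot x-m\ddot x+F)$. Imposing $v=\dot x$ and $a=\dot v$ with multipliers turns it into $\mathsf p\cdot(\dot z-V)$, where $\gamma y$ is the momentum of $a$. The phase space is therefore $\mathcal P=T^*\mathbb R^{3d}$, with $H=\mathsf p\cdot V$.

A *rest state* is a point $(z_0,\mathsf p=0)$ with $V(z_0)=0$. If $A=DV(z_0)$, the linearized Hamiltonian flow there is $A\oplus(-A^T)$.

**Definition.** An $N$-extension is a smooth real supermanifold with body $\mathcal P$, together with odd vector fields $Q_1,\dots,Q_N$ such that

$$
[Q_I,Q_J]=2\delta_{IJ}\mathcal V, \tag{10}
$$

where $\mathcal V$ reduces to the Hamiltonian vector field of $H$ when the odd coordinates are set to zero. It is unbroken at a rest state if all the $Q_I$ vanish there. When additional bosons are admitted, we ask only that the body contain $\mathcal P$ as an invariant submanifold with this flow.

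Equation (10) implies $[Q_I,\mathcal V]=0$. The value of $Q_I$ at a rest state is thus a zero mode of the linearized fermion equations. If there is no such mode, supersymmetry is automatically unbroken. Without the requirement of being unbroken the problem is empty, since every flow has Goldstone-type extensions for all $N$ (Lemma 2 below; compare [10]).

Our constructions start from a supermanifold $\mathcal M$ with body $\mathbb R^{3d}$, on which (10) holds and $\mathcal V$ reduces to $V$. We call this an *$N$-structure over $V$*. Let $Z^A$ be its coordinates and $\mathsf p_A$ their momenta, and put $\sigma(Y)=Y^A\mathsf p_A$ for a vector field $Y$. The canonical bracket of $T^*\mathcal M$ satisfies

$$
\{\sigma(Y),\sigma(Y')\}=\sigma([Y,Y']),\qquad\{\sigma(Y),f(Z)\}=Yf. \tag{11}
$$

Consequently the Lagrangian $\dot Z^A\mathsf p_A-\mathcal H$ has conserved supercharges:

$$
\mathcal H=\sigma(\mathcal V),\qquad\mathcal Q_I=\sigma(Q_I),\qquad\{\mathcal Q_I,\mathcal Q_J\}=2\delta_{IJ}\mathcal H,\qquad \dot f=\{\mathcal H,f\}. \tag{12}
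$$

This is an $N$-extension of (2). If the $Q_I$ vanish at $z_0$, then the $\mathcal Q_I$ vanish to second order at the rest state, and the extension is unbroken.

The model (6) is of this form, because $y$ and $\chi$ are multipliers for $\mathcal D\ddot x=0$ and $\mathcal D\dot\psi=0$. In the spirit of [5, 11], take as coordinates on $\mathcal M=\mathbb R^{3d|2d}$

$$
X=x-\tau\dot x,\quad u=\dot x-\tau\ddot x,\quad\Psi=\psi-\tau\dot\psi,\quad r=\tau^2\ddot x,\quad\zeta=\tau\dot\psi, \tag{13}
$$

with respective momenta $P,S,\Pi,R,\Sigma$. The equations of motion become $\dot X=u$, $\dot u=\dot\Psi=0$, $\dot r=r/\tau$ and $\dot\zeta=\zeta/\tau$. Hence

$$
\mathcal H=u\cdot P+\tau^{-1}(r\cdot R+\zeta\cdot\Sigma). \tag{14}
$$

## III. The Noether charges and their algebra

The generators of the symmetries of (6) follow from (11) and (13).

(i) *Translations* of $x$ and of $y$ have charges $P$ and $\tilde P=mu$.

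(ii) *Boosts* of $x$ and of $y$ have charges $G=S+(t-\tau)P$ and $\tilde G=m(tu-X)$. The shift by $\tau$ appears because $\delta x=bt$ gives $\delta X=b(t-\tau)$.

(iii) *Constant shifts* of $\psi$ and of $\chi$ have charges $\Pi$ and $\tilde\Pi=m\Psi$.

(iv) *Rotations* by an antisymmetric matrix $\omega$ act on all variables in (13) as vectors. Their generator commutes with $\mathcal H$, and it commutes with the supercharges whenever $\omega$ commutes with the $\Gamma_I$.

(v) *Time translations and supersymmetries* are generated by (14) and by

$$
\mathcal Q_I=\Gamma_I\Psi\cdot P+\Gamma_I^Tu\cdot\Pi+\Gamma_I\zeta\cdot R+\tau^{-1}\Gamma_I^Tr\cdot\Sigma. \tag{15}
$$

Apart from (12) and the action of rotations, the nonzero brackets are

$$
\{G,\mathcal H\}=P,\qquad\{G,\mathcal Q_I\}=\Gamma_I\Pi,\qquad\{\Pi,\mathcal Q_I\}=\Gamma_I^TP, \tag{16}
$$

the same three relations for $\tilde G,\tilde P,\tilde\Pi$, and

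$$
\{G_i,\tilde P_j\}=\{\tilde G_i,P_j\}=\{\Pi_i,\tilde\Pi_j\}=m\delta_{ij},\qquad\{G_i,\tilde G_j\}=\gamma\delta_{ij}. \tag{17}
$$

This is an $N$-extended Galilei superalgebra in which the damping constant is the exotic central charge.

## IV. Supersymmetry in the external and internal sectors

In the variables (13), the first-order Lagrangian is the sum of

$$
\bar L_{\rm ext}=(\dot X-u)\cdot P+\dot u\cdot S+\dot\Psi\cdot\Pi,\qquad
\bar L_{\rm int}=(\dot r-r/\tau)\cdot R+(\dot\zeta-\zeta/\tau)\cdot\Sigma. \tag{18}
$$

The first two terms of (15) act on the external sector and the last two on the internal one. Each sector realizes (12) separately.

The external sector alone admits any $N$. It suffices to take $N$ odd vectors $\Psi_I$, with $Q_IX=\Psi_I$, $Q_I\Psi_J=\delta_{IJ}u$ and $Q_Iu=0$. The internal sector does not, as the next lemma shows.

**Lemma 1.** *Let odd vector fields satisfy (10) and vanish at a point. Let $\hat A$ be the linearization there of the bosonic reduction of $\mathcal V$. Then the real invariant subspace belonging to the nonzero eigenvalues of $\hat A$ carries $N-1$ anticommuting complex structures that commute with $\hat A$. In particular:*

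1. *$\alpha_N$ divides the multiplicity of each nonzero real eigenvalue, and also the number of eigenvalues with positive real part;*
2. *$\beta_N$ divides the multiplicity of each non-real eigenvalue.*

*Moreover, the number of odd coordinates is at least $\operatorname{rank}\hat A$.*

*Proof.* Let $\mathfrak m$ be the ideal of germs of functions vanishing at the point. The $Q_I$ preserve $\mathfrak m$ and $\mathfrak m^2$. They therefore induce odd operators $q_I$ on the space of linear parts $\mathfrak m/\mathfrak m^2=T_0\oplus T_1$, with

$$
q_Iq_J+q_Jq_I=2\delta_{IJ}\mathcal A,\qquad\mathcal A|_{T_0}=\hat A^T.
$$

Since $\mathcal A=q_I^2$ for each $I$, it commutes with all the $q_I$. On the subspace where $\mathcal A$ is invertible, set $J_r=q_rq_N\mathcal A^{-1}$ for $r<N$. These operators are even and commute with $\mathcal A$. They satisfy $J_rJ_s=-q_rq_s\mathcal A^{-1}$, so $J_rJ_s+J_sJ_r=-2\delta_{rs}$.

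Restrict them to $T_0$ and transpose. The resulting operators preserve every generalized eigenspace of $\hat A$, which gives the divisibility statements. Finally, $\hat A^T=q_1^2|_{T_0}$ factors through $T_1$, which gives the bound on the number of odd coordinates. ∎

For $F=0$, the matrix $\hat A=A\oplus(-A^T)$ has the eigenvalues $\pm1/\tau$, each of multiplicity $d$. Hence $N\le\rho(d)$, and together with (6) this proves part (a). Since $\operatorname{rank}\hat A=4d$, the model (6) also has the fewest possible fermions. In particular, the $N=1$ model of [5] is maximal: no choice of fermions gives it a second unbroken supersymmetry while the runaway mode is retained and no bosons are added.

If additional bosons are admitted, each of the two multiplicities must be raised to at least $n=d+\langle d\rangle_{\alpha_N}$. This costs at least $n-d$ canonical pairs.

To attain the bound, write (6) in $n$ dimensions and replace the last $n-d$ components of $\dot x$ and $\dot y$ by new variables $f$ and $\tilde f$, as is customary for linear multiplets [8]. Let $Q_If$ and $Q_I\tilde f$ be the corresponding components of $\Gamma_I\dot\psi$ and $\Gamma_I\dot\chi$. The algebra and the identity (8) survive, because $x$ and $y$ enter the Lagrangian and the fermion variations only through their derivatives. The bosonic Lagrangian becomes

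$$
L+\tilde f\cdot(mf-\gamma\dot f), \tag{19}
$$

with exactly $n-d$ new pairs. This proves (d) for the free charge. In three dimensions, a single additional internal pair raises the maximum from $N=1$ to $N=4$.

## V. The interacting model

### A. Upper bounds

One supersymmetry exists for every force. On $\mathbb R^{3d|3d}$, put $Qz=\xi$ and $Q\xi=V(z)$. Then $Q^2$ reduces to $V$, and $Q$ vanishes at every zero of $V$. This is the familiar operator $\mathrm d+\iota_V$, used in classical and stochastic dynamics [12].

Consider case (b), and let $K$ be the Hessian of $U$ at the critical point. An eigenvalue $s$ of $A$ satisfies

$$
\big(\gamma s^3-ms^2-K+sB\big)e=0
$$

for some $e\ne0$. If $s=i\omega$, then $m\omega^2-K+i\omega B$ is Hermitian. Pairing the equation with $\bar e$ and taking the imaginary part gives $\omega=0$, which is excluded by $\det K\ne0$.

Thus $A$ has no eigenvalue on the imaginary axis, and $A\oplus(-A^T)$ has exactly $3d$ eigenvalues with positive real part. By Lemma 1, $N\le\rho(3d)=\rho(d)$. This proves (b).

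In case (c), $A$ is a direct sum of $3\times3$ blocks, the $j$-th repeated $n_j$ times. The eigenvalues of that block solve

$$
\Delta(s)\equiv\gamma s^3-ms^2=k_j. \tag{20}
$$

There is one real root $\lambda_j>1/\tau$, the runaway exponent. The other two are $\mu_j$ and $\bar\mu_j$, with

$$
\operatorname{Im}\mu_j>0,\qquad\operatorname{Re}\mu_j=\tfrac12(\tau^{-1}-\lambda_j)<0. \tag{21}
$$

Different $k_j$ give different roots, and the signs in (21) show that $A$ and $-A^T$ share no eigenvalue. Each of $\pm\lambda_j,\pm\mu_j,\pm\bar\mu_j$ therefore has multiplicity $n_j$. Lemma 1 gives $\alpha_N\mid n_j$ for all $j$, that is, $N\le\rho(g)$. With additional bosons, rounding each multiplicity up to the required multiple gives (4) as a lower bound.

### B. From local to global supersymmetry

We now show that there is no obstruction away from the rest states. The idea is that a broken supersymmetry can be put in Goldstone form [13], where the remaining data are arbitrary and can be patched. Let $\theta_1,\dots,\theta_N$ be odd coordinates, and write $\partial_I=\partial/\partial\theta_I$.

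**Lemma 2.** *Let $W$ be any even vector field and $\varphi_I$ any odd functions on a supermanifold $\mathcal W$. On $\mathbb R^{0|N}\times\mathcal W$, the fields*

$$
\mathcal V=(1+\varphi_J\theta_J)^{-1}(W+\varphi_K\partial_K),\qquad Q_I=\partial_I+\theta_I\mathcal V \tag{22}
$$

*satisfy (10). Conversely, suppose (10) holds on $O\times\mathbb R^{0|n}$, with $O$ an open set, and the values of the $Q_I$ are linearly independent at each point of $O$. Then an isomorphism that is the identity on $O$ brings the fields to the form (22). Here $\mathcal W=\Pi E$ is a vector bundle $E\to O$ of rank $n-N$, with odd fibres.*

*Proof.* Put $c=(1+\varphi_J\theta_J)^{-1}$ and $\ell_I=\mathcal V(\theta_I)$. For (22) we have $\partial_Ic=c^2\varphi_I$ and $\ell_I=c\,\varphi_I$. Hence

$$
[\partial_I,\mathcal V]=\ell_I\mathcal V. \tag{23}
$$

It follows that

$$
[\partial_I,\theta_J\mathcal V]=(\delta_{IJ}-\theta_J\ell_I)\mathcal V,\qquad
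[\theta_I\mathcal V,\theta_J\mathcal V]=(\theta_I\ell_J+\theta_J\ell_I)\mathcal V.
$$

Adding these terms gives (10).

For the converse, let $E\subset O\times\mathbb R^n$ be the orthogonal complement of the values of the $Q_I$. Define a map $\Phi$ from $\mathbb R^{0|N}\times\Pi E$ to $O\times\mathbb R^{0|n}$ by

$$
\Phi^*f=\big(e^{\theta_IQ_I}f\big)\big|_{\Pi E}.
$$

It is the identity on $O$ and its differential is invertible, so it is an isomorphism. The Baker–Campbell–Hausdorff formula and (10) give

$$
\partial_Ie^{\theta\cdot Q}=e^{\theta\cdot Q}(Q_I-\theta_I\mathcal V).
$$

In the new coordinates, therefore, $Q_I=\partial_I+\theta_I\mathcal V$.

The relation $[Q_I,\mathcal V]=0$ is now precisely (23). It determines $\mathcal V$, order by order in $\theta$, from its value at $\theta=0$. Write that value as $W+\varphi_K\partial_K$. Since (22) solves (23) with the same value, the two fields coincide. ∎

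**Lemma 3.** *Let $V$ be a smooth vector field on $\mathbb R^n$, $n\ge2$, and let $\mathcal S$ be a finite set of its zeros. Suppose that on a ball about each $p\in\mathcal S$ there is an $N$-structure over $V$ with $n$ odd coordinates, whose $Q_I$ vanish at $p$ and are linearly independent elsewhere. Then there is an $N$-structure over $V$ on all of $\mathbb R^{n|n}$ that agrees with the given ones near $\mathcal S$.*

*Proof.* Take the balls disjoint. On each punctured ball, Lemma 2 provides data $(E_p,W_p,\varphi_{p,I})$, where $W_p$ reduces to $V$.

The space $\mathbb R^n\setminus\mathcal S$ deformation retracts onto small spheres about the points of $\mathcal S$, joined by arcs in the pattern of a tree. The bundles $E_p$ have equal rank, so they extend over the arcs and hence to a bundle $E$ on $\mathbb R^n\setminus\mathcal S$.

Use a connection on $E$ to lift $V$ to an even field $W_0$ on $\Pi E$. Choose cutoff functions $h_p$ supported in the balls and equal to $1$ near $p$, and set

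$$
W=\sum_ph_pW_p+\Big(1-\sum_ph_p\Big)W_0,\qquad\varphi_I=\sum_ph_p\varphi_{p,I}.
$$

Then (22) is an $N$-structure over $V$ outside $\mathcal S$. It coincides with the given structures on small punctured balls, so they glue together. The resulting supermanifold is $\mathbb R^{n|n}$, by Batchelor's theorem [14] and the triviality of vector bundles over $\mathbb R^n$. ∎

At a nondegenerate rest state, the corresponding extension (12) has $6d$ odd coordinates. This is the least number that Lemma 1 allows.

### C. Nonresonant rest states

Call $A$ *nonresonant* if none of its eigenvalues is a sum of two or more of its eigenvalues, repetitions allowed. Sternberg's theorem [15] states that a smooth vector field is linear in suitable smooth coordinates near a zero with nonresonant linearization.

**Proposition.** *For any smooth force, an $N$-extension unbroken at a nonresonant rest state exists if and only if $A$ commutes with $N-1$ anticommuting complex structures.*

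*Proof.* Nonresonance excludes the eigenvalue zero and any pair of eigenvalues with sum zero. The complex structures of Lemma 1 therefore preserve each summand of $A\oplus(-A^T)$. This proves necessity.

Conversely, use Sternberg coordinates, in which $V=Az$, and choose a basis in which (5) holds. Set

$$
Q_Iz=\Gamma_I\xi,\qquad Q_I\xi=\Gamma_I^TAz. \tag{24}
$$

Since $A$ commutes with $\Gamma_I$ and $\Gamma_I^T$, equation (10) holds with $\mathcal Vz=Az$ and $\mathcal V\xi=A\xi$. For $z\ne0$ the vectors $\Gamma_I^TAz$ are nonzero and mutually orthogonal. Lemma 3 now gives a global structure. ∎

An undamped oscillator is always resonant, because its eigenvalues occur in opposite pairs. We claim that, in case (c), radiation damping removes all resonances except at countably many values of $\gamma$.

By (20), $\tau\lambda_j=\Lambda(\tau^2k_j/m)$, where $\Lambda(s)\ge1$ solves $\Lambda^3-\Lambda^2=s$. This function is real analytic near $[0,\infty)$ and grows like $s^{1/3}$. It is not a polynomial, so its Taylor series at $0$ has infinitely many nonzero terms.

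A resonance gives an integer relation

$$
\sum_j(c_j\lambda_j+c_j'\mu_j+c_j''\bar\mu_j)=0,\qquad\sum_j(c_j+c_j'+c_j'')\ge1. \tag{25}
$$

Put $b_j=(c_j'+c_j'')/2$. By (21), the real part of this relation reads

$$
\sum_j(c_j-b_j)\,\Lambda(\tau^2k_j/m)+\sum_jb_j=0. \tag{26}
$$

Suppose that (26) holds identically in $\tau$. Then $\sum_j(c_j-b_j)k_j^{\,l}=0$ for infinitely many $l$. As the $k_j$ are distinct and positive, this forces $c_j=b_j$ for all $j$, and then $\sum_j b_j=0$. The sum of the coefficients in (25) would be $3\sum_j b_j=0$, a contradiction.

Each relation (26) thus has only isolated solutions $\tau>0$. There are countably many relations, so the claim follows.

If $N\le\rho(g)$, choose complex structures on each multiplicity space $\mathbb R^{n_j}$. They commute with $A$, and the Proposition gives $N_{\max}=\rho(g)$ for nonresonant $\gamma$. By Lemma 3, one extension can moreover be unbroken at finitely many such minima at once, provided $N\le\rho(g)$ at each of them.

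For larger $N$, adjoin to $V$ decoupled linear modes: $\langle n_j\rangle_{\alpha_N}$ real ones with exponent $\lambda_j$, and $\langle n_j\rangle_{\beta_N}$ complex ones with exponent $\mu_j$. The enlarged field is still linearizable, and its multiplicities now allow (24). Lemma 3 and (12) give an extension with exactly (4) additional pairs, which completes (d) for nonresonant $\gamma$.

For resonant $\gamma$, any given $N$ can still be reached with more bosons. Promote $z$ to an unconstrained real $N$-extended superfield obeying $\dot z=V(z)$, and apply (12) to its components.

### D. Two supersymmetries in the presence of resonances

For $N=2$, linearization is unnecessary. Suppose that near $z_0$ there are complex coordinates $w$ in which

$$
\dot w=M(w,\bar w)\,w, \tag{27}
$$

with $M$ a smooth invertible matrix. Introduce complex odd coordinates $\xi$, and define an odd derivation by

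$$
\mathsf Qw=M\xi,\qquad\mathsf Q\bar w=0,\qquad\mathsf Q\xi=-M^{-1}(\mathsf QM)\xi,\qquad\mathsf Q\bar\xi=\bar w. \tag{28}
$$

Then $\mathsf Q(M\xi)=0$. Hence $\mathsf Q^2$ annihilates $w,\bar w,M\xi,\bar\xi$, and so vanishes.

The real fields $Q_1=\mathsf Q+\bar{\mathsf Q}$ and $Q_2=i(\mathsf Q-\bar{\mathsf Q})$ satisfy (10) with $\mathcal V=[\mathsf Q,\bar{\mathsf Q}]$. Since $\mathcal Vw=Mw+(\bar{\mathsf Q}M)\xi$, this field reduces to (27). The $Q_I$ vanish at $w=0$ and are independent elsewhere, so Lemma 3 applies.

We now obtain (27) in case (c), assuming that $g$ is even and that

$$
\max\lambda_j<2\min\lambda_j. \tag{29}
$$

Pair the real eigencoordinates for each $\lambda_j$ into complex ones, and adjoin the eigencoordinates for the $\mu_j$. This gives coordinates with $\dot w^a=\nu_aw^a+O(|w|^2)$ and $\operatorname{Im}\nu_a\ge0$.

Consider a monomial $\bar w^{\kappa}$ of degree $|\kappa|\ge2$ in $\dot w^a$. As in the Poincaré–Dulac method, it can be removed by adding a multiple of $\bar w^\kappa$ to $w^a$, unless $\nu_a=\sum_b\kappa_b\bar\nu_b$. The imaginary parts of the two sides have opposite signs or vanish. Equality would therefore involve only the real eigenvalues $\lambda_j$, and (29) excludes it.

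Remove all these monomials order by order, and realize the formal change of variables by a smooth one using Borel's lemma. The Taylor series of $\dot w$ then lies in the ideal generated by $w$. A second use of Borel's lemma gives $\dot w=M_0w+h$, with $M_0$ smooth and $h$ flat at the origin. The matrix

$$
M=M_0+\frac{h\,\bar w^T}{|w|^2}
$$

is smooth and is invertible near the origin. This establishes (27).

Condition (29) holds if there is only one $k_j$. It also holds if $\max k_j\le\Delta(2/\tau)=4m^3/\gamma^2$, for then $1/\tau<\lambda_j\le2/\tau$. For $d\le3$, either $g$ is odd, or $d=2$ and there is only one $k_j$. Since $\rho(g)=1$ for odd $g$ and $\rho(g)=2$ for $g\equiv2\pmod4$, all the equalities in (c) are proved.

It remains to show that the threshold is sharp. Take $d=4$, any $\lambda>1/\tau$, and

$$
U=\tfrac12\Delta(\lambda)(x_1^2+x_2^2)+\tfrac12\Delta(2\lambda)(x_3^2+x_4^2)+\eta\,x_1x_2x_3,\qquad\eta\ne0. \tag{30}
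$$

Here $g=2$, and $\Delta(2\lambda)$ can be any number above $4m^3/\gamma^2$. Suppose an $N=2$ extension is unbroken at the origin. Put $\mathsf Q=(Q_1-iQ_2)/2$, and let $\mathsf q$ be its action on the complexified space $T_0\oplus T_1$ of Lemma 1. Then $\mathsf q^2=0$ and $\mathsf q\bar{\mathsf q}+\bar{\mathsf q}\mathsf q=\mathcal A$.

For each of the eigenvalues $\lambda$ and $2\lambda$, these relations decompose the two-dimensional eigenspace in $T_0$ into a line contained in $\mathsf qT_1$ and its complex conjugate. Neither line is spanned by a real vector. We use this to make two choices.

- Let $e\neq0$ be a complex tangent eigenvector with eigenvalue $\lambda$ that is annihilated by $\mathsf qT_1$. Its momenta vanish and its $x$-part is $(e_1,e_2,0,0)$. It is not a multiple of a real vector, so $e_1e_2\ne0$.
- Let $\phi$ be an odd function whose linear part has eigenvalue $2\lambda$, such that $\mathsf Q\phi$ has a nonzero linear part $\ell$. The real eigencovectors for $2\lambda$ have the form $s_i=a_i+c_1v_i+c_0x_i$, $i=3,4$. Thus $\ell=\ell_3s_3+\ell_4s_4$, and non-reality gives $\ell_3\ne0$.

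The function $\phi'=(\mathcal V-2\lambda)\phi$ is odd and lies in $\mathfrak m^2$, and

$$
(\mathcal V-2\lambda)\,\mathsf Q\phi=\mathsf Q\phi'. \tag{31}
$$

Set the odd coordinates to zero, take the quadratic Taylor term of (31), and evaluate it on $e$. The right side is a sum of products, each with a factor in $\mathsf qT_1$, so it gives zero.

On the left side, the quadratic part of $\mathsf Q\phi$ drops out, because $e$ has eigenvalue $\lambda$. What remains is $\ell$ applied to the quadratic part of the flow at $e$. By (9) and (30), this equals $\eta\,\ell_3e_1e_2/\gamma\ne0$, a contradiction.

Hence $N_{\max}=1<\rho(g)$ for the potential (30). This completes the proof of the Theorem. ∎

### E. The two sectors with interactions

In case (c), with $\gamma$ nonresonant, the matrices $A$ and $\Gamma_I$ in (24) preserve the damped and the runaway subspaces. Near the rest state, the interacting supersymmetric Lagrangian is therefore again a sum of independent external and internal parts, as in (18).

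For any $\gamma$, we define the external sector as the cotangent bundle of the local stable manifold of $z_0$, with the lifted flow. This manifold has dimension $2d$ and consists of the motions that settle to rest without running away (compare [16]).

**Corollary.** *In case (c), write $g=2^\nu\cdot\text{odd}$. The external sector admits at most $2\nu+2$ unbroken supersymmetries, and attains this number for nonresonant $\gamma$. It admits $N=2$ for every $\gamma$.*

*Proof.* Its eigenvalues are $\pm\mu_j,\pm\bar\mu_j$. Lemma 1 requires $\beta_N\mid g$, which means $N\le2\nu+2$. For nonresonant $\gamma$, construction (24), with complex-linear $J_r$ on each $\mathbb C^{n_j}$, attains the bound. For arbitrary $\gamma$, all the $\nu_a$ of Section V D have positive imaginary part on the stable manifold. Then (27) holds without further conditions, and (28) gives $N=2$. ∎

Thus $N=2$, obtained in [6] for a special family of external models, is available in the external sector of (2) near every nondegenerate minimum, in every dimension. For odd $d$ it is maximal there, and the full system has only $N=1$.

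## VI. Concluding remarks

The supersymmetry of a radiating charge is limited by its runaway modes. For the free charge, they restrict it to $N\le\rho(d)$, and the Lagrangian (6) attains this bound with the fewest fermions. At a minimum of a potential, the bound becomes $\rho(g)$. It is attained for all but countably many damping constants, and without exception in one, two and three dimensions. Going beyond it requires additional bosons, whose least number we have found for the free and the nonresonant cases.

The proofs of the bounds and equalities in (b) and (c) use only the smoothness of the flow and its linear part at rest. They apply equally to the relativistic Lorentz–Dirac equation in static fields, written in laboratory time and doubled as in Section II, since it has the same linearization.

Our results are classical and concern the standard algebra (10). They do not exclude algebras of indefinite signature, such as the one generated by $\mathrm d\pm\iota_V$. The free models are explicit and close off shell. The interacting models with $N\ge2$ are smooth Hamiltonian systems built from normal forms and cutoffs, and need not be polynomial. At resonant $\gamma$, the exact value of $N_{\max}$ outside the cases listed in (c) remains open. Example (30) shows that it depends on the nonlinear terms of the force.
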